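\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\epsilon}
\newcommand{\ol}{\overline}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}\ }
\newcommand{\fin}{\hfill$\Box$\par\medskip}

\begin{document}
\title{\bf Optimal algebraic rates in periodic homogenization of scalar first-order ordinary differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We estimate the homogenization error for the scalar equation $u_t=f(u/\eps,t/\eps,u,t)$, for which the known rate is $1/|\log\eps|$. We prove the rate $\sqrt\eps$ when $f$ is of class $C^2$, with no arithmetic or non-degeneracy condition on the effective slope. If $f$ is $C^2$ in its first variable and $C^s$ in the slow variables, $1\le s\le2$, the rate is $\eps^{s/(s+2)}$. These exponents are optimal, and for $f\in C^{1,\nu}$ with $\nu<1$ the error can remain logarithmic. The same upper bounds follow for a class of linear transport equations.
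\end{abstract}

\section{Introduction}
\subsection{Homogenization of an ODE}
We are concerned with the behavior, as $\eps\to0$, of the solution of
\begin{equation}\label{ode}
u^\eps_t=f\left(\frac{u^\eps}{\eps},\frac t\eps,u^\eps,t\right)\quad\mbox{for }t>0,\qquad u^\eps(0)=u_0\in\R.
\end{equation}
The function $f(v,\tau,u,t)$ always satisfies the assumptions of Ibrahim and Monneau \cite{IM}:
\begin{itemize}
\item (A1) {\bf Regularity:} $f$ is $\alpha$-Lipschitz on $\R^4$, and $|f|\le\beta$;
\item (A2) {\bf Periodicity:} $f$ is $\Z^2$-periodic in $(v,\tau)$;
\item (A3) {\bf Monotonicity:} $f$ is non-increasing in $u$.
\end{itemize}
By \cite[Proposition 2.1]{IM}, each Lipschitz $\Z^2$-periodic function $g$ has an effective slope $\ol g\in\R$, such that all solutions of $v_\tau=g(v,\tau)$ satisfy
\begin{equation}\label{ergo}
|v(\tau)-v(\tau')-\ol g\,(\tau-\tau')|\le1+2\|g\|_\infty .
\end{equation}
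Let $\ol f(u,t)$ be the effective slope of $f(\cdot,\cdot,u,t)$. By \cite[Propositions 1.1 and 1.4]{IM}, it is continuous and non-increasing in $u$, and the homogenized problem
$$u^0_t=\ol f(u^0,t)\quad\mbox{for }t>0,\qquad u^0(0)=u_0$$
has exactly one solution. The main theorem of \cite{IM}, completed for short times by Ni \cite{Ni}, is the estimate
\begin{equation}\label{old}
\|u^\eps-u^0\|_{L^\infty(0,T)}\le c\left(\eps+\frac T{|\log\eps|}\right).
\end{equation}
Our aim is to replace the logarithm by the best power of $\eps$. Example \ref{ex3} below shows that this requires more regularity than (A1). We use the following conditions, where $M\ge1$, $\varpi$ is any modulus of continuity, and $1<s\le2$:
\begin{itemize}
\item (A4) {\bf Smoothness in $v$:} $f_{vv}$ exists, $|f_{vv}|\le M$, and $f_{vv}(\cdot,\tau,u,t)$ has modulus of continuity $\varpi$ for all $(\tau,u,t)$;
\item (A5)$_s$ {\bf Smoothness in the slow variables:} $f_v,f_u,f_t$ exist and are H\"older continuous in $(u,t)$, with exponent $s-1$ and constant $M$.
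\end{itemize}
Here is the main result.

\begin{theorem}\label{main}\textbf{(Algebraic error estimates for ODEs).}
Assume (A1)--(A4) and let $0<\eps\le1/4$. Then
\begin{equation}\label{third}
\|u^\eps-u^0\|_{L^\infty(0,T)}\le c\,(\eps+T\eps^{1/3})\quad\mbox{for all }T>0.
\end{equation}
If (A5)$_s$ also holds, then
\begin{equation}\label{half}
\|u^\eps-u^0\|_{L^\infty(0,T)}\le c\,T\eps^{s/(s+2)}\quad\mbox{for all }T\ge\eps^{1/5}.
\end{equation}
In particular the error is at most $cT\sqrt\eps$ when $s=2$. The constant $c$ depends only on $\alpha,\beta,M,\varpi$ and $s$.
\end{theorem}

\begin{remark}
For every $f\in C^2(\R^4)$ satisfying (A1)--(A3), the error on a fixed interval $[0,T]$ is $O(\sqrt\eps)$. Indeed, we may apply \eqref{half} to $f(v,\tau,\chi(u),\chi(t))$, where $\chi$ is smooth, non-decreasing, equal to the identity on a large interval, and $\chi'$ has compact support.
\end{remark}

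Three examples, all with $u_0=0$ and all justified in the Appendix, show that Theorem \ref{main} is sharp. The first says that no amount of smoothness gives a rate better than $\sqrt\eps$.

\begin{example}\label{ex1}
Fix $t>0$. If $f=\sin^2(\pi(v+t))$, then $u^\eps(t)-u^0(t)\sim t\sqrt\eps$ as $\eps\to0$. If $f=\dist(v+t,\Z)$, then $u^\eps(t)-u^0(t)\sim t/(2|\log\eps|)$.
\end{example}

The second says that none of the exponents can be raised, if the constant is to depend only on the bounds in the assumptions.

\begin{example}\label{ex2}
Let $1\le s\le2$, define $\ell$ by $\pi\ell^{1+s/2}=\eps$, and let
$$f=\sin^2(\pi v)+\ell^s\left(\cos\frac t\ell-\sin^2\frac t\ell\right)\cos^2(\pi v).$$
Then (A1)--(A4), and (A5)$_s$ if $s>1$, hold uniformly in $\eps$. For small $\eps$ we have $u^0(1)-u^\eps(1)\ge c\,\eps^{s/(s+2)}$ with $c>0$.
\end{example}

The third says that (A4) cannot be relaxed to any H\"older class $C^{1,\nu}$ with $\nu<1$.

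\begin{example}\label{ex3}
Let $0<\nu<1$ and $\kappa>2/(1-\nu)$. There is $f\in C^{1,\nu}(\R^4)$ satisfying (A1)--(A3) for which $\|u^\eps-u^0\|_{L^\infty(0,1)}\ge|\log\eps|^{-\kappa}$ along a sequence $\eps\to0$.
\end{example}

The sharpness of \eqref{old} was shown in \cite{IM} for $T$ of order $\eps|\log\eps|$. By Example \ref{ex1} it is also sharp at fixed times. Under (A1)--(A3) alone, only the constant can thus be improved, and the one in that example is the best.

\begin{proposition}\label{lip}\textbf{(Best constant in the Lipschitz case).}
Assume (A1)--(A3), and let $f$ be $L$-Lipschitz in $v$, with $L>0$. Then, as $\eps\to0$ and uniformly in $T>0$,
$$\|u^\eps-u^0\|_{L^\infty(0,T)}\le c\,\eps+\left(\frac L2+o(1)\right)\frac T{|\log\eps|},\qquad c=c(\alpha,\beta).$$
\end{proposition}

Theorem \ref{main} rests on a result about circle maps. Let $\mathcal D$ be the set of $C^2$ maps $F:\R\to\R$ with $F(x+1)=F(x)+1$, $M^{-1}\le F'\le M$ and $|F''|\le M$, and such that $F''$ has modulus of continuity $\varpi$. We write $\rho(F)=\lim F^k(0)/k$ for the rotation number.

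\begin{theorem}\label{maps}\textbf{(Slowly varying circle diffeomorphisms).}
Let $0<\gamma\le1/2$. Let $(F_\tau)_{\tau\in\R}$ be a family in $\mathcal D$, of class $C^2$ in $(x,\tau)$, with
\begin{equation}\label{slow}
|\partial_\tau F_\tau|+|\partial_\tau F_\tau'|\le M\gamma,\qquad|\partial_\tau^2F_\tau|\le M\gamma^2 .
\end{equation}
If $|x_{k+1}-F_k(x_k)|\le M\gamma$ for all $k\ge0$, then for every integer $N\ge1$,
\begin{equation}\label{adia}
\left|x_N-x_0-\int_0^N\rho(F_\tau)\,d\tau\right|\le C\left(N\sqrt\gamma+|\log\gamma|\right),\qquad C=C(M,\varpi).
\end{equation}
\end{theorem}

The proofs of \eqref{old} freeze the slow variables on short intervals and lose one period at each restart. For smooth $f$ this method gives $\eps^{1/3}$. We use instead time windows adapted to a rational approximation $p/q$ of the current rotation number. A restart then costs only $1/q$. Inside a window we keep the slow dependence, which is almost affine, and lose at most a logarithmic factor. A counting argument finally shows that this factor is bounded on average.

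\subsection{Application to linear transport equations}
Given a Lipschitz function $V_0$ on $\R^2$, consider
\begin{equation}\label{transp}
V^\eps_t=f\left(\frac{x_1}\eps,\frac{x_2}\eps,x_1,x_2\right)V^\eps_{x_1}+V^\eps_{x_2},\qquad V^\eps(0,\cdot)=V_0 .
\end{equation}
This is the equation of \cite[Section 1.2]{IM} with the drift in $x_2$ reversed, so that the fast time runs along characteristics in the same direction as in \eqref{ode}. Let $V^0$ solve the same problem with coefficient $\ol f(x_1,x_2)$. Both solutions are defined by characteristics, see Section \ref{sec6}.

\begin{theorem}\label{thT}\textbf{(Algebraic error estimates for transport).}
Under the respective assumptions of Theorem \ref{main}, $\|V^\eps-V^0\|_{L^\infty((0,T)\times\R^2)}$ is at most $Lip(V_0)$ times the right-hand side of \eqref{third} or of \eqref{half}.
\end{theorem}

\subsection{Brief review of the literature}
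The homogenization of ODEs goes back to Piccinini \cite{Pi}. The closest works to ours are \cite{IM} and \cite{Ni}. Both give the rate $\eps$ in the absence of slow variables and the logarithmic rate for \eqref{ode}. We know of no earlier algebraic rate for general smooth $f$. Our use of (A3), and the freezing argument of Lemma \ref{freeze}, come from these two papers.

Graczyk \cite{Gr} proved that the rotation number of a strictly monotone $C^2$ family of circle diffeomorphisms is $1/2$-H\"older in the parameter. Theorem \ref{maps} for a constant family is a uniform version of this fact, and \eqref{third} needs only that case. Estimate \eqref{half} needs the full statement. Lang \cite{La} showed that the exponent $1/2$ is generically optimal, and that $C^{1,\nu}$ families may have no exponent above $\nu/(1+\nu)$. Example \ref{ex3} uses a different mechanism, which excludes every power. Gorodetski and Kleptsyn \cite{GK} proved log-H\"older continuity for circle cocycles by counting the turns that one orbit gains on another. Proposition \ref{lip} uses the same idea.

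The distortion estimates of Section \ref{sec2}, and the coordinate obtained by summing iterates, belong to classical Denjoy theory, see Herman \cite{He}. Step 1 of Proposition \ref{quad} adapts the Schwarzian derivative argument of Yoccoz \cite{Yo}. Related quadratic bounds on derivatives of iterates are due to Polterovich and Sodin \cite{PS} and Watanabe \cite{Wa}. We give proofs because we need constants that are uniform in $\mathcal D$.

\subsection{Organization of the paper}
Section \ref{sec2} collects estimates for a single circle map, and Section \ref{sec3} rescales a slowly varying family near a resonance. The error on one window is bounded in Section \ref{sec4}. In Section \ref{sec5} we add up these errors and prove Theorem \ref{maps}, Proposition \ref{lip} and Theorem \ref{main}. Section \ref{sec6} treats the transport equation, and the Appendix treats the examples.

\section{Preliminary facts on circle maps}\label{sec2}
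Until Theorem \ref{maps} is proved, $C$ and $c$ are positive constants depending only on $M$ and $\varpi$. The same holds for the constants in $O(\cdot)$, in $X\asymp Y$ (which means $cY\le X\le CY$), and in the words ``of bounded length''.

Recall that $\rho(F)$ is continuous in $F$ for the uniform norm, and that $|F^k(x)-x-k\rho(F)|\le1$. The distribution function of an invariant probability measure gives a non-decreasing, possibly discontinuous, function $h$ with
$$h(x+1)=h(x)+1,\qquad h\circ F=h+\rho(F),\qquad\int_0^1(h(x)-x)\,dx=0 .$$
In particular $|h(x)-x|\le1$. We fix one such $h$ for each $F\in\mathcal D$.

\begin{lemma}\label{pass}\textbf{(Passage times).}
Let $G(w)=w+D(w)$ be of class $C^2$, with $D$ periodic (of any period), $|D|+|D''|\le C$ and $G'\asymp1$. Let $\theta$ be non-decreasing, with $\theta(w)=w+O(1)$ and $\theta\circ G=\theta+r$. Put $m=\min D$. Then $m\le r\le\max D$, and $r>0$ if and only if $m>0$. In that case, for every interval $U$ of bounded length:
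\begin{enumerate}
\item[(i)] $D\asymp D(w)$ on $[w,G^2(w)]$, for all $w$;
\item[(ii)] there is a Lipschitz function $\Phi$ on $U$ with $\Phi'\asymp1/D$, $|r\Phi-\theta|\le r$, and $\Phi\circ G=\Phi+1$ on $U\cap G^{-1}(U)$;
\item[(iii)] $\int_Udw/D\le C/r$, and $\int_Udw/D\ge c/r$ if $|U|\ge B$, where $B$ is a constant;
\item[(iv)] $1/m\le C(1/r+\|D''\|_\infty/r^2)$; in particular $r^2\le Cm$.
\end{enumerate}
\end{lemma}
\textbf{Proof.} We have $G^k(w)=w+kr+O(1)$, and a zero of $D$ forces $r=0$. This gives the first assertions. For $y\in[w,G(w)]$ we have $D(y)=(G(y)-G(w))+(G(w)-y)\asymp D(w)$. Using this twice gives (i).

Let $U=[a,b]$. Take $\Phi$ affine on $[a,G(a)]$, with $\Phi(a)=\theta(a)/r$ and slope $1/D(a)$, and extend it by $\Phi\circ G=\Phi+1$. On $[G^k(a),G^{k+1}(a)]$, both $r\Phi$ and $\theta$ take values in $\theta(a)+[kr,(k+1)r]$. If $G^k(a)\in U$, the first $k$ of these intervals have total length at most $|U|$. Hence $G^k$ has bounded distortion on $[a,G(a)]$, and $\Phi'\asymp1/D(G^k(a))$ on its image. With (i), this proves (ii).

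Consequently $\int_Udw/D\asymp\Phi(b)-\Phi(a)=(|U|+O(1))/r$, where $O(1)$ does not depend on $U$. This is (iii). Integrating from a minimum point of $D$, with $\eta=\|D''\|_\infty$, we get
$$\frac Cr\ge\int_0^1\frac{dz}{m+\eta z^2}\ge\frac1{2m}\min\left(1,\sqrt{m/\eta}\right),$$
and (iv) follows.\fin

Let $F\in\mathcal D$ and $\rho=\rho(F)$. Let $p_n/q_n$ be the convergents of the continued fraction of $\rho$, a finite sequence if $\rho$ is rational. Thus $q_{-1}=0$, $q_0=1$ and, whenever $q_{n+1}$ exists,
\begin{equation}\label{cf}
q_{n+1}=a_{n+1}q_n+q_{n-1},\qquad\frac1{2q_{n+1}}\le|q_n\rho-p_n|\le\frac1{q_{n+1}} .
\end{equation}
For a convergent $p/q$ we set
$$W=\sum_{j=0}^{q-1}F^j+\mathrm{const},\qquad S=W',$$
the constant being chosen so that $\int_0^1(W(x)-qx)\,dx=0$. For $0\le j\le q$ and $l\in\Z$, let
\begin{equation}\label{def}
R^{j,l}=W\circ(F^j-l)\circ W^{-1},\qquad G=R^{q,p},\qquad\theta=q\,h\circ W^{-1},\qquad r=q(q\rho-p).
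\end{equation}
The maps $R^{j,l}$ commute with $G$, the function $G(w)-w$ is $q$-periodic, and
\begin{equation}\label{phase}
\theta\circ R^{j,l}=\theta+(jp-lq)+jr/q .
\end{equation}
Every integer is of the form $jp-lq$ for exactly one pair $(j,l)$ with $0\le j<q$.

\begin{lemma}\label{coord}\textbf{(Distortion estimates).}
For $0\le j\le q$ we have:
\begin{enumerate}
\item[(i)] $(F^q)'\asymp1$ and $S(F^j(x))\,(F^j)'(x)\asymp S(x)$;
\item[(ii)] $|(F^j)''|\le CS\,(F^j)'$ and $|S'|\le CS^2$;
\item[(iii)] if $U=[a,b]$ and $h(b)-h(a)\le1/q$, then $|U|S(x)\asymp|W(U)|\le C$ for $x\in U$;
\item[(iv)] $R^{j,l}(w)=w+jp-lq+O(1)$ and $\theta(w)=w+O(1)$.
\end{enumerate}
\end{lemma}
\textbf{Proof.} The numbers $j\rho-l$, $0\le j<q$, $l\in\Z$, are obtained by moving each point of $q^{-1}\Z$ by at most $1/q$. Applying $h$, we see that an interval with endpoints $a<b$ contains $q(h(b)-h(a))+O(1)$ of the points $F^j(x)-l$, whatever $x$ is. After an integration by parts, this shows that the oscillation of $\log(F^q)'=\sum_{j<q}\log F'\circ F^j$ is at most $C\int_0^1|F''/F'|$. As $(F^q)'$ takes the value $1$, we get $(F^q)'\asymp1$. The identity $S(F^j(x))(F^j)'(x)=\sum_{i=j}^{j+q-1}(F^i)'(x)$ completes (i). Item (ii) follows from
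\begin{equation}\label{nonlin}
\mathcal N_j:=\frac{(F^j)''}{(F^j)'}=\sum_{i<j}(\psi\circ F^i)\,(F^i)',\qquad\psi=\frac{F''}{F'} .
\end{equation}
In (iii), the first observation shows that a point belongs to at most $C$ of the intervals $F^j(U)-l$, $j<q$. Hence $|W(U)|=\sum_{j<q}|F^j(U)|\le C$, and these iterates have bounded distortion on $U$.

Let $\Delta(x)=F^q(x)-x-p$. Then $W\circ F=W+p+\Delta$ and $W(x+1)=W(x)+q$. Item (iii), for the interval between $x$ and $F^q(x)-p$, gives $\sum_{i<q}|\Delta(F^i(x))|\le C$. This proves the first part of (iv). By \eqref{phase} and $|r|\le1$, we have $\theta(w)-w=\theta(0)+O(1)$ at the points $w=R^{j,l}(0)$, and then everywhere by monotonicity. Finally $qh-W$ has mean zero, so $\theta(0)=O(1)$.\fin

\begin{proposition}\label{quad}\textbf{(Quadratic bound).}
For every $F\in\mathcal D$ and every convergent $p/q$ of $\rho(F)$, we have $S\le Cq^2$.
\end{proposition}
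\textbf{Proof.} We write $S_n$ for the function attached to $q_n$, and abbreviate $S=S_n$, $q=q_n$. There are three steps.

\step{Step 1: The nonlinearity becomes small.}
We claim that for each $\eta>0$ there is $n_0=n_0(\eta,M,\varpi)\ge1$ such that, for $n\ge n_0$,
\begin{equation}\label{eta}
|\mathcal N_j|\le\eta S\quad\mbox{for }0\le j\le q .
\end{equation}
Lemma \ref{coord}(i) gives $S_{n+1}\ge S_n+cS_{n-1}\ge(1+c)S_{n-1}$, so $\min S_n$ grows geometrically. For $i,j\le2q$ it also gives $\sum_{k<j}(F^k)'\le CS$ and $(F^i)'\le CS/\min S$.

Let $0<\delta<1$, and let $\psi_1$ be a mollification of $\psi$ with $|\psi_1-\psi|\le\delta$ and $|\psi_1'|\le C_\delta$. Put $b_i=(\psi_1\circ F^i)(F^i)'$ and $P_j=\sum_{i<j}b_i$. For $j\le2q$ we have $|P_j-\mathcal N_j|\le C\delta S$ and
$$P_j'=\sum_{i<j}(\psi_1'\circ F^i)\,((F^i)')^2+\sum_{i<j}b_i\mathcal N_i,\qquad\sum_{i<j}b_iP_i=\frac12P_j^2-\frac12\sum_{i<j}b_i^2 .$$
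Therefore, for $n$ large in terms of $\delta$,
\begin{equation}\label{ric}
|P_j'-\tfrac12P_j^2|\le(C\delta+C_\delta/\min S)\,S^2\le C\delta S^2 .
\end{equation}
Let $z$ be a maximum point of $S$. Evaluating \eqref{ric} at a maximum point of $|P_j|$ gives $\|P_j\|_\infty\le C\sqrt\delta\,S(z)$. For $i,j\le q$ we have $P_j(F^i(z))(F^i)'(z)=P_{i+j}(z)-P_i(z)$. So $Y=P_j/S$ satisfies $|Y|\le C\sqrt\delta$ at all the points $F^i(z)-l$. In the variable $w=W(x)$, every point is within distance $C$ of one of these, by Lemma \ref{coord}(iv). Moreover $|Y|\le C$, so \eqref{ric} and Lemma \ref{coord}(ii) give $|dY/dw|\le C|Y|+C\delta$. By Gronwall's lemma $|Y|\le C\sqrt\delta$ everywhere, and the claim follows.

\step{Step 2: From $S_n$ to $S_{n+1}$.}
Suppose that $q_{n+1}$ exists, put $a=a_{n+1}$, and assume \eqref{eta} with some $\eta\le C$. Then $|d\log S/dw|\le\eta$. Since
$$G'(W(x))=(F^q)'(x)\,S(F^q(x))/S(x),$$
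the function $D(w)=G(w)-w$ satisfies $|D''|\le C\eta$. As $|D|\le C$, it follows that $|D'|\le C\sqrt\eta$, and hence
\begin{equation}\label{near1}
(F^q)'\le1+C\sqrt\eta .
\end{equation}
By \eqref{cf}, $|r|\ge1/(4a)$. Lemma \ref{pass}(iv), after the reflection $w\mapsto-w$ if $r<0$, gives $1/|D|\le C(a+\eta a^2)$. Now apply Lemma \ref{coord}(iii) to the interval between $x$ and $F^q(x)-p$, both for $q_n$ and for $q_{n+1}$. We find $|\Delta|S_n\asymp|D\circ W|$ and $|\Delta|S_{n+1}\le C$. Thus
\begin{equation}\label{rec}
S_{n+1}\le C(a+\eta a^2)\,S_n .
\end{equation}

\step{Step 3: Conclusion.}
Condition \eqref{eta} always holds with $\eta=C$, so \eqref{rec} gives $S_n\le C^nq_n^2$. Choose $a_0$ large and then $\eta$ small, so that the factor in \eqref{rec} is at most $a^2$ for $a\ge a_0$, and so that \eqref{near1} implies $(F^{iq})'\le2$ for $i\le a_0$. Let $n\ge n_0(\eta)$. If $a<a_0$, splitting the sum $S_{n+1}$ into blocks of length $q_n$ gives $S_{n+1}\le(2a-1)S_n+2S_{n-1}$. So in all cases
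$$S_{n+1}\le a^2S_n+2S_{n-1}.$$
Since $a^2q_n^2+2q_{n-1}^2\le q_{n+1}^2$, induction gives $S_n\le C^{n_0}q_n^2$ for all $n$.\fin

\section{Rescaling near a resonance}\label{sec3}
We now take $F_\tau$ and $x_k$ as in Theorem \ref{maps}. We write $\rho(\tau)$ and $h_\tau$ for the objects attached to $F_\tau$, and set
$$Q=c_0\gamma^{-1/4},$$
where the small constant $c_0\in(0,1)$ is fixed in Lemma \ref{ren}. We may assume $Q\ge2$. Otherwise $\gamma\ge c$, and \eqref{adia} follows from $|x_{k+1}-x_k-\rho(\tau)|\le C$ for $\tau\in[k,k+1]$.

Fix an integer $\tau_0\ge0$. Let $F=F_{\tau_0}$, and let $p/q$ be the last convergent of $\rho(\tau_0)$ with $q\le Q$. Then $|q\rho(\tau_0)-p|\le1/Q$. Let $W$ and $S$ be attached to $F$ and $p/q$, and put
$$A=Q/q\ge1,\qquad n=\lceil A^2\rceil\le2A^2,\qquad\tau=\tau_0+q\sigma .$$
The \emph{window} starting at $\tau_0$ is the set of times $0\le\sigma\le n$, and the \emph{enlarged window} is $-n\le\sigma\le2n$. We define $R^{j,l}_\sigma$, $G_\sigma$, $\theta_\sigma$ and $r(\sigma)$ by \eqref{def}, with $F_\tau,h_\tau,\rho(\tau)$ in place of $F,h,\rho$, but with the same $W,p,q$. The commutation property and \eqref{phase} still hold. Finally, let
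$$D(w,\sigma)=G_\sigma(w)-w,\qquad m(\sigma)=\min_wD(w,\sigma),\qquad w_k=W(x_{\tau_0+kq}-kp).$$

\begin{lemma}\label{ren}\textbf{(Bounds on the rescaled family).}
If $c_0$ is small enough, then for $|\sigma|\le10A^4$ and $0\le j\le q$, the function $R=R^{j,l}_\sigma(w)$ satisfies
\begin{gather}
\partial_wR\asymp1,\quad|\partial_w^2R|\le C,\quad|\partial_\sigma R|+|\partial_\sigma\partial_wR|\le CA^{-4},\quad|\partial_\sigma^2R|\le CA^{-8},\label{R1}\\
R=w+jp-lq+O(1),\qquad|r(\sigma)|\le C,\qquad\theta_\sigma(w)=w+O(1).\label{R2}
\end{gather}
Moreover, for integers $0\le k\le n$ and $\tau=\tau_0+kq$,
\begin{equation}\label{R3}
|w_{k+1}-G_k(w_k)|\le CA^{-4},\qquad|x_{\tau+j}-F^j_\tau(x_\tau)|\le1 .
\end{equation}
\end{lemma}
\textbf{Proof.}
\step{Step 1: Perturbed orbits.}
Fix $y_0$ and let $J_j=(F^j)'(y_0)$. By Lemma \ref{coord}(i) and Proposition \ref{quad},
\begin{equation}\label{sums}
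\sum_{j\le q}J_j\le CS(y_0),\qquad\sum_{j\le q}\frac1{J_j}\le\frac{Cq^3}{S(y_0)} .
\end{equation}
Suppose that $|y_{j+1}-F(y_j)|\le\delta$ for $j<q$, and let $d_j=|y_j-F^j(y_0)|$. Then $d_{j+1}/J_{j+1}\le e^{Cd_j}d_j/J_j+\delta/J_{j+1}$. If $\delta q^3$ is small enough, induction on $j\le q$ gives
\begin{equation}\label{shad}
d_j\le C\delta q^3\frac{J_j}{S(y_0)}\le\frac{C\delta q^3}{S(F^j(y_0))},\qquad\sum_{i\le j}d_i\le C\delta q^3\le1 .
\end{equation}
Since $1/S$ is Lipschitz, we then also have $S\asymp S(F^j(y_0))$ between $F^j(y_0)$ and $y_j$.

This applies to $y_j=F^j_\tau(y_0)$, for which $\delta q^3=M\gamma q^4|\sigma|\le10Mc_0^4$. We obtain
\begin{equation}\label{comp}
(F^j_\tau)'(y_0)\asymp J_j,\qquad S(F^j_\tau(y_0))\,J_j\asymp S(y_0),
\end{equation}
with constants independent of $c_0$. In particular $\partial_wR\asymp1$. By \eqref{comp}, the proof of \eqref{shad} also works with $F_\tau$ in place of $F$. We use it for $y_j=x_{\tau+j}$ and $\delta=M\gamma q$, so that $\delta q^3=Mc_0^4A^{-4}$. This gives \eqref{R3}.

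\step{Step 2: Derivatives.}
Let $y_j=F^j_\tau(W^{-1}(w))$. A dot denotes the derivative along a straight line, run at unit speed, in the plane of the variables $(w,\sigma/A^4)$. We have $|\dot y_0|+|\ddot y_0|\le C/S(y_0)$. As $\gamma qA^4\le q^{-3}$, assumption \eqref{slow} gives
$$\dot y_{j+1}=F'_\tau(y_j)\dot y_j+O(q^{-3}),\qquad\ddot y_{j+1}=F_\tau'(y_j)\ddot y_j+O(\dot y_j^2+q^{-6}).$$
By \eqref{sums} and \eqref{comp}, the first relation yields $|\dot y_j|\le CJ_j/S(y_0)$. The second then yields
$$|\ddot y_j|\le CJ_j\left(\frac1{S(y_0)}+\sum_{i\le q}\frac{J_i}{S(y_0)^2}+q^{-6}\sum_{i\le q}\frac1{J_i}\right)\le\frac{CJ_j}{S(y_0)} .$$
Thus $|\dot y_j|+|\ddot y_j|\le C/S(y_j)$. Since $|S'|\le CS^2$, the first two derivatives of $R=W(y_j)-lq$ along the line are bounded. This proves \eqref{R1}.

The first part of \eqref{R2} follows from \eqref{R1} and the case $\sigma=0$. Next $|r|\le\max|D|\le C$, because $r=\lim G_\sigma^k(0)/k$. The bound on $\theta_\sigma$ follows as in Lemma \ref{coord}(iv).\fin

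Lemma \ref{pass} therefore applies to each $G_\sigma$. Its item (iii) shows that
\begin{equation}\label{mono}
0<D(\cdot,\sigma)\le CD(\cdot,\sigma')\quad\Longrightarrow\quad r(\sigma)\le C'r(\sigma').
\end{equation}
Also, let $\widehat D(w,\cdot)$ be the affine function that agrees with $D(w,\cdot)$ at $\sigma_1$ and $\sigma_2$. By \eqref{R1},
\begin{equation}\label{interp}
|D-\widehat D|\le CA^{-8}(\sigma_2-\sigma_1)^2\quad\mbox{for }\sigma_1\le\sigma\le\sigma_2 .
\end{equation}
All statements about $D$ and $r$ have a mirror version, given by the reflection $w\mapsto-w$. We measure the distance to the resonance by
$$\phi(\sigma)=A^2r(\sigma)=Q^2\left(\rho(\tau)-p/q\right).$$

\begin{lemma}\label{phi}\textbf{(Motion of the rotation number).}
We have $|\phi|\le CA$ on $[-n,2n]$. Next, let $\sigma_1<\sigma_2$ lie in $[-10A^4,10A^4]$, with $\phi(\sigma_1),\phi(\sigma_2)\ge K>0$. Then on $[\sigma_1,\sigma_2]$:
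\begin{enumerate}
\item[(i)] $\phi\ge-C$ if $\sigma_2-\sigma_1\le10A^3$;
\item[(ii)] $\phi\ge cK$ if $\sigma_2-\sigma_1\le c_1KA^2$, where $c_1>0$ is a constant.
\end{enumerate}
\end{lemma}
\textbf{Proof.} On $[-n,2n]$ we have $|D(\cdot,\sigma)-D(\cdot,0)|\le C'A^{-2}$, and $|r(0)|\le1/A$. If $m(\sigma)\le2C'A^{-2}$, then $r(\sigma)\le C/A$ by Lemma \ref{pass}. Otherwise $0<D(\cdot,\sigma)\le2D(\cdot,0)$, and \eqref{mono} gives the same bound. The lower bound on $r$ is the mirror statement.

By Lemma \ref{pass}(iv), $m(\sigma_i)\ge cK^2A^{-4}$ for $i=1,2$. In case (i), \eqref{interp} gives $r\ge m\ge-CA^{-2}$. In case (ii), for $c_1$ small, the error in \eqref{interp} is at most $\frac14\min_im(\sigma_i)$. Hence $D(\cdot,\sigma)\ge\frac14D(\cdot,\sigma_i)$ for the endpoint $\sigma_i$ nearest to $\sigma$, and \eqref{mono} applies.\fin

\section{Basic error estimate on a window}\label{sec4}
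We keep the notation of Section \ref{sec3}.

\begin{proposition}\label{basic}\textbf{(Error on one window).}
There is a constant $C_*$ with the following property. Define the height of the window by $H=\max_{[-n,2n]}|\phi|$ if $\min_{[-n,2n]}|\phi|\le C_*$, and by $H=0$ otherwise. Then
\begin{equation}\label{loc}
\left|w_k-w_0-\int_0^kr(\sigma)\,d\sigma\right|\le C\log(2+H)\quad\mbox{for }0\le k\le n .
\end{equation}
\end{proposition}
\textbf{Proof.} Let $\delta=C_1A^{-4}$. We take $C_1$ so large that $\delta$ bounds the first error in \eqref{R3}, and also the error in \eqref{interp} on every subinterval of $[-n,2n]$. Let $I_+$ be the convex hull of $\{\sigma\in[-n,2n]:m(\sigma)\ge5\delta\}$, possibly empty. By \eqref{interp}, $D\ge4\delta$ for $\sigma\in I_+$. Let $I_-$ be the mirror interval, on which $D\le-4\delta$.

The endpoints of $I_\pm$ cut $[0,k]$ into at most five pieces. Since $|w_{i+1}-w_i|$ and $|r|$ are bounded, we may discard a bounded number of steps. It is thus enough to bound $w_b-w_a-\int_a^br$ when $I=[a,b]\subset[0,n]$ has integer endpoints $a<b$, and is either disjoint from $I_+\cup I_-$ or, by symmetry, contained in $I_+$. Step 1 treats the first case, and Steps 2 to 4 the second.

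\step{Step 1: A barrier outside $I_+\cup I_-$.}
Here $m<5\delta$ on $I$, so $r\le CA^{-2}$ by Lemma \ref{pass}. Likewise $r\ge-CA^{-2}$, and $|\int_Ir|\le C$. By symmetry, it remains to show that $w_b-w_a\le C$.

Let $\widehat D$ be the affine interpolation on $I$. For each $\sigma\in I$ there is $w$ with $\widehat D(w,\sigma)\le6\delta$. Consider the set of $\sigma$ for which such a $w$ exists with $\partial_\sigma\widehat D(w,\cdot)\le0$. It is closed, by periodicity in $w$. If it is not empty, a point $w$ that works at its minimum works at all later times. The analogous set with $\partial_\sigma\widehat D\ge0$ has the same property backwards in time, and the two sets cover $I$. After cutting $I$ in two, we may therefore assume that $D(w^*,\sigma)\le7\delta$ on $I$ for one fixed $w^*$.

By \eqref{R2} we can choose $(j,l)$ so that $\xi_k=R^{j,l}_k(w^*)$ satisfies $w_a+1\le\xi_a\le w_a+C$. Let $e=\partial_wD(\xi_a,a)$. For $k\in I$, commutation and \eqref{R1} give
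$$D(\xi_k,k)=R_k^{j,l}(G_k(w^*))-R_k^{j,l}(w^*)\le CA^{-4},$$
$$|\xi_{k+1}-\xi_k|\le CA^{-4},\qquad|\partial_wD(\xi_k,k)-e|\le CA^{-2}.$$
Put $z_0=0$ if $e\le0$, and $z_0=-A^{-2}$ otherwise. For $z\in[z_0,z_0+A^{-2}]$ we have $ez\le0$, so $D(\xi_k+z,k)\le CA^{-4}$ by Taylor's formula. As $G_k$ is increasing, for such $z$,
$$w_k\le\xi_k+z\quad\Longrightarrow\quad w_{k+1}\le\xi_{k+1}+z+C_2A^{-4}.$$
Starting from $w_a\le\xi_a+z_0$, we get $w_k\le w_a+C$ for all $k\in I$ with $k-a\le1+A^2/C_2$. Since $|I|\le2A^2$, a bounded number of repetitions gives $w_b\le w_a+C$.

\step{Step 2: Passages inside $I_+$.}
Now let $I\subset I_+$. We have $\frac34D(w_k,k)\le w_{k+1}-w_k\le\frac54D(w_k,k)$ and $w_{k+1}\le G_k^2(w_k)$. By Lemma \ref{pass}(i),
\begin{equation}\label{one}
D(\cdot,k)\asymp D(w_k,k)\ \mbox{ on }[w_k,w_{k+1}],\qquad\int_{w_k}^{w_{k+1}}\frac{dw}{D(w,k)}\asymp1 .
\end{equation}
Let $d(\sigma)=\dist(\sigma,\partial I_+)$, and let $\widehat D$ be the affine interpolation on $I_+$. It is positive on $I_+$. Hence, for $\sigma,\sigma'\in I_+$ with $d(\sigma')>0$,
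\begin{equation}\label{har}
|\widehat D(w,\sigma)-\widehat D(w,\sigma')|\le\frac{|\sigma-\sigma'|}{d(\sigma')}\,\widehat D(w,\sigma'),\qquad|D-\widehat D|\le\delta\le\frac D4 .
\end{equation}

Fix a large integer constant $B_1$. For $i\in\Z$, let $\zeta_i(\sigma)=R^{j,l}_\sigma(0)$, where $jp-lq=iB_1$ and $0\le j<q$. Put $\zeta_i=\zeta_i(0)=iB_1+O(1)$. We cut $I$ at each integer $k\in(a,b]$ for which $(w_{k-1},w_k]$ contains some $\zeta_i$. A piece between two consecutive cuts is called \emph{complete}, and there are at most two other pieces. On any piece $w_k$ increases by at most $C$. For $B_1$ large, each cut corresponds to a single $\zeta_i$, and on a complete piece $w_k$ increases by at least $B$.

Let $P$ be a piece with midpoint $\mu$, so that $d(\mu)\ge|P|/2$. By \eqref{har}, $D(\cdot,\sigma)\le CD(\cdot,\mu)$ for $\sigma\in P$, and $D(\cdot,\sigma)\asymp D(\cdot,\mu)$ on the middle half of $P$. Summing \eqref{one} over the middle half and using Lemma \ref{pass}(iii) for $G_\mu$, we find $|P|\le C/r(\mu)$. If $P$ is complete, summing over all of $P$ gives $|P|\ge c/r(\mu)$. Together with \eqref{mono}, this shows that
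\begin{equation}\label{crude}
\int_Pr\le C\quad\mbox{for every piece},\qquad|P|\asymp\frac1{r(\mu)}\quad\mbox{for complete pieces}.
\end{equation}

\step{Step 3: Duration of a complete piece.}
Let $P=[k',k'']$ be complete, with $\zeta_i$ crossed at $k'$ and $\zeta_{i+1}$ at $k''$. We claim that
\begin{equation}\label{fine}
\left|\int_Pr-B_1\right|\le CE_P,\qquad E_P=\frac{|P|}{d(\mu)}+\frac{|P|}{A^2}\le4 .
\end{equation}
By \eqref{crude} we may assume $|P|\le d(\mu)/2$. Then $|\sigma-\mu|\le\frac34d(\mu)$ for $\sigma\in[k'-1,k'']$. For these $\sigma$, \eqref{har}, \eqref{mono} and Lemma \ref{pass}(iv) give
$$d(\sigma)\asymp d(\mu),\qquad D(\cdot,\sigma)\asymp D(\cdot,\mu),\qquad r(\sigma)\asymp|P|^{-1},\qquad m(\sigma)\ge c|P|^{-2}.$$
Fix $\sigma\in P$. Let $\Phi$ be given by Lemma \ref{pass}(ii) for $G_\sigma$, on an interval of bounded length containing all the points used below. For $k'-1\le k<k''$, \eqref{har} gives
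$$|w_{k+1}-G_\sigma(w_k)|\le C\frac{|P|}{d(\mu)}D(w_k,\sigma)+3\delta\le CE_P\,D(w_k,\sigma),$$
because $\delta/m(\sigma)\le C|P|^2A^{-4}\le C|P|A^{-2}$. Between $w_{k+1}$ and $G_\sigma(w_k)$ we have $\Phi'\asymp1/D(w_k,\sigma)$, by \eqref{one} and Lemma \ref{pass}(i). Hence $\Phi(w_{k+1})-\Phi(w_k)=1+O(E_P)$, and so
\begin{equation}\label{f1}
\Phi(\zeta_{i+1})-\Phi(\zeta_i)=|P|\,(1+O(E_P))+O(1).
\end{equation}
On the other hand, \eqref{phase} and $|r\Phi-\theta_\sigma|\le r$ give
\begin{equation}\label{f2}
r(\sigma)\left[\Phi(\zeta_{i+1}(\sigma))-\Phi(\zeta_i(\sigma))\right]=B_1+O(r(\sigma)).
\end{equation}
By \eqref{R1}, $|\zeta_i(\sigma)-\zeta_i|\le CA^{-2}$, and the same holds for $i+1$. As $\Phi'\le C|P|^2$, the increments of $\Phi$ in \eqref{f1} and \eqref{f2} differ by at most $C|P|E_P$. Therefore
$$r(\sigma)|P|=B_1+O(E_P+r(\sigma)).$$
By Lemma \ref{phi}, $r(\sigma)\le Cr(\sigma)^2|P|\le C|P|A^{-2}$. Averaging over $\sigma\in P$ proves \eqref{fine}.

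\step{Step 4: Conclusion.}
Up to $O(1)$, $w_b-w_a$ equals $B_1$ times the number of complete pieces. By \eqref{crude} and \eqref{fine},
$$\left|w_b-w_a-\int_a^br\right|\le C+C\sum_{P\ \mathrm{complete}}\frac{|P|}{d(\mu)} .$$
If $I_+=[-n,2n]$, then $d\ge n$ on $I$, and the sum is at most $1$. Otherwise $m=5\delta$ at an endpoint of $I_+$. At this point $0<\phi\le C_*$ by Lemma \ref{pass}(iv), and this is how we fix $C_*$. Then $H=\max|\phi|$, and by \eqref{crude} complete pieces have length at least $\lambda=cA^2/H$. Since $d(\sigma)+\lambda\le4d(\mu)$ on $P$, the sum is at most
$$4\int_I\frac{d\sigma}{d(\sigma)+\lambda}\le8\log\left(1+\frac n\lambda\right)\le C\log(2+H).$$
This proves \eqref{loc}.\fin

\section{Estimate of the rate of convergence}\label{sec5}
\textbf{Proof of Theorem \ref{maps}.} We cover $[0,N]$ by consecutive windows. The first starts at $0$, each of the others starts where the previous one ends, and we keep those that start before $N$. Let $p_i/q_i$ and $H_i$ be the fraction and the height of the $i$-th window. Its length in $\tau$ lies between $Q^2/q_i$ and $2Q^2/q_i$, so
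\begin{equation}\label{sumq}
\sum_i\frac1{q_i}\le\frac N{Q^2}+1 .
\end{equation}

\step{Step 1: Adding up the errors.}
In a given window, let $\tau=\tau_0+kq$ with $0\le k\le n$. By \eqref{R2},
$$h_\tau(x_\tau)=kp+\frac{\theta_k(w_k)}q=kp+\frac{w_k+O(1)}q,\qquad\int_{\tau_0}^\tau\rho=kp+\frac1q\int_0^kr .$$
So \eqref{loc} gives $|h_\tau(x_\tau)-h_{\tau_0}(x_{\tau_0})-\int_{\tau_0}^\tau\rho|\le Cq^{-1}\log(2+H)$. The functions $h_\tau$ do not depend on the window, so these differences telescope. Fewer than $q$ steps remain in the last window. They add an error $O(1)$, by the second part of \eqref{R3} and because $|\rho-p/q|\le Cq^{-2}$ there. As $|h_\tau(x)-x|\le1$, we get
\begin{equation}\label{tele}
\left|x_N-x_0-\int_0^N\rho\right|\le C+C\sum_i\frac{\log(2+H_i)}{q_i}.
\end{equation}
We will show that, for a large constant $K_0$ and all $K\ge K_0$,
\begin{equation}\label{weak}
\sum_{H_i\ge K}\frac1{q_i}\le C\left(\frac N{KQ^2}+1\right).
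\end{equation}
By Lemma \ref{phi}, $H_i\le CQ/q_i\le CQ$. Summing \eqref{weak} over $K=2^jK_0\le CQ$ and using \eqref{sumq}, we can then bound the right-hand side of \eqref{tele} by $C(N/Q^2+\log Q)$. This is \eqref{adia}.

Consider a window with $H\ge K$. It has $q\le CQ/K$, and there are $\sigma_1,\sigma_2\in[-n,2n]$ with $|\phi(\sigma_1)|\ge K$ and $|\phi(\sigma_2)|\le C_*<K$. We count the windows with $\phi(\sigma_1)\ge K$ and $\sigma_1<\sigma_2$. The three other cases are counted in the same way, after changing the sign of $\phi$ or the direction of time. We may take for $\sigma_1$ the last time before $\sigma_2$ at which $\phi=K$. We say that the window \emph{returns} if $\phi$ takes the value $K$ in $[\sigma_2,\sigma_2+A^3]$.

\step{Step 2: Windows that return.}
Let $\sigma_3$ be the first time after $\sigma_2$ with $\phi=K$. Then $\sigma_3-\sigma_1\le7A^3$. For $K_0$ large, Lemma \ref{phi}(i) gives $|\phi|\le K$ on $[\sigma_1,\sigma_3]$. Since $\phi(\sigma_2)\le C_*$, Lemma \ref{phi}(ii) gives $\sigma_3-\sigma_1>c_1KA^2$. Let $\mathcal E_i$ be the interval of times $\tau$ with $\sigma_1<\sigma<\sigma_1+c_1KA^2$. Then
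$$|\mathcal E_i|=\frac{c_1KQ^2}{q_i},\qquad\left|\rho-\frac{p_i}{q_i}\right|\le\frac K{Q^2}\ \mbox{ on }\mathcal E_i .$$
These intervals have bounded overlap. Indeed, distinct fractions with denominators at most $CQ/K$ are at least $cK^2/Q^2$ apart, so at most $C$ fractions can occur at a given $\tau$. Once $\tau$ and the fraction are given, the left endpoint of $\mathcal E_i$ is determined: it is the last time before $\tau$ at which $\rho=p/q+K/Q^2$. Windows with the same fraction have equal lengths and disjoint interiors, so this time lies in at most four of their enlargements.

All the $\mathcal E_i$ lie within distance $CKQ^2$ of $[0,N]$. Hence $\sum|\mathcal E_i|\le C(N+KQ^2)$, which is \eqref{weak} for these windows.

\step{Step 3: Windows that do not return.}
Let $\bar q$ be a power of $2$. Consider the non-returning windows with $\bar q\le q_i<2\bar q$ that start in a given $\tau$-interval of length $Q^3/(4\bar q^2)$. This length is at most $qA^3$ for each of them. We claim that there are at most $C$ such windows.

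By \eqref{R2}, applied to any one of them, $\rho$ varies by at most $C\bar q^{-2}$ on the interval. Each of the fractions is within $\bar q^{-2}$ of a value taken by $\rho$ there, and distinct fractions are at least $(2\bar q)^{-2}$ apart. So at most $C$ fractions occur. Fix one, and use the variable $\sigma$ of the first window having this fraction. As that window does not return, $\phi<K$ for $2n\le\sigma\le A^3-n$. Another window with this fraction starts at some $\sigma_0\in[0,A^3]$, and $\phi\ge K$ somewhere in $[\sigma_0-n,\sigma_0+2n]$. Thus $\sigma_0<3n$ or $\sigma_0>A^3-3n$, which leaves room for at most eight windows. This proves the claim.

The non-returning windows therefore contribute to \eqref{weak} at most
$$C\sum_{\bar q\le CQ/K}\frac1{\bar q}\left(1+\frac{N\bar q^2}{Q^3}\right)\le C\left(1+\frac N{KQ^2}\right),$$
the sum being over powers of $2$. The proof is complete.\fin

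We return to the ODE. From now on, constants may depend on all the data in the assumptions being used. Under (A1), (A2) and (A4), let $F$ be the time-one map of $v_\tau=f(v,\tau,u,t)$, $v(0)=x$. Then $\log F'=\int_0^1f_v\,d\tau$ and $F''/F'=\int_0^1f_{vv}\,v_x\,d\tau$. So these maps lie in a single class $\mathcal D$, with new $M$ and $\varpi$, and $\rho(F)=\ol f(u,t)$.

\begin{corollary}\label{stab}\textbf{(Stability of the effective slope).}
Assume (A1), (A2) and (A4). If $g$ is Lipschitz and $\Z^2$-periodic, and $|g-f(\cdot,\cdot,u,t)|\le\gamma$, then $|\ol g-\ol f(u,t)|\le C(\sqrt\gamma+\gamma)$. In particular $\ol f$ is $1/2$-H\"older on $\R^2$.
\end{corollary}
\textbf{Proof.} Since $f$ is bounded, we may assume $\gamma\le1/2$. If $v_\tau=g(v,\tau)$, Gronwall's lemma gives $|v(k+1)-F(v(k))|\le C\gamma$. Apply Theorem \ref{maps} to the constant family $F$, divide by $N$, and let $N\to\infty$.\fin

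\begin{lemma}\label{freeze}\textbf{(Freezing the slow variables).}
Assume (A1)--(A3). Suppose that the effective slopes of $f(\cdot,\cdot,u,t)\pm\gamma$ are within $\omega(\gamma)$ of $\ol f(u,t)$, for all $u,t$ and $\gamma>0$. Then, for $0<\Delta t\le1$,
$$\|u^\eps-u^0\|_{L^\infty(0,T)}\le T\omega(C\Delta t)+C\eps\,(1+T/\Delta t).$$
\end{lemma}
\textbf{Proof.} Suppose that $u^\eps(t_1)>u^0(t_1)$ with $t_1\le T$; the opposite case is symmetric. Let $t_0$ be the last time before $t_1$ at which $u^\eps=u^0$. Divide $[t_0,t_1]$ into at most $1+T/\Delta t$ intervals of length at most $\Delta t$. On such an interval $I$, the increment of $u^0$ is $|I|\ol f(u^0(t'),t')$ for some $t'\in I$. By (A3) and (A1),
$$u^\eps_t\le f(u^\eps/\eps,t/\eps,u^0(t'),t')+C\Delta t\quad\mbox{on }I .$$
By comparison and \eqref{ergo}, the increment of $u^\eps$ on $I$ exceeds that of $u^0$ by at most $|I|\omega(C\Delta t)+C\eps$. It remains to sum over $I$.\fin

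\noindent\textbf{Proof of Proposition \ref{lip}.} Let $g=f(\cdot,\cdot,u,t)$. The difference $z$ between a solution for $g+\gamma$ and a solution for $g$ satisfies $z_\tau\le L\dist(z,\Z)+\gamma$. The same holds for the pair $g$ and $g-\gamma$. So we may take
$$\omega(\gamma)=\left(\int_0^1\frac{dz}{L\dist(z,\Z)+\gamma}\right)^{-1}=\frac L{2\log(1+L/(2\gamma))}.$$
Lemma \ref{freeze} with $\Delta t=\eps|\log\eps|^2$ gives the result.\fin

\noindent\textbf{Proof of Theorem \ref{main}.} Estimate \eqref{third} follows from Corollary \ref{stab} and Lemma \ref{freeze} with $\Delta t=\eps^{2/3}$. To prove \eqref{half}, set
$$\ell=\eps^{2/(s+2)},\qquad\gamma=\ell^s,\qquad\mbox{so that}\quad\eps=\ell\sqrt\gamma\le\gamma\le\tfrac12 .$$

\step{Step 1: Smoothing in the slow variables.}
Let $f^\ell$ be the convolution of $f$ in $z=(u,t)$ with an even mollifier of width $\ell$. It satisfies (A1), (A2) and (A4), and
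\begin{equation}\label{moll}
|f^\ell-f|\le C\ell^s,\qquad|\nabla_z^2f^\ell|\le C\ell^{s-2},\qquad|\nabla_zf^\ell_v|\le C\ell^{s/2-1}.
\end{equation}
Only the last bound, for $s<2$, needs a proof. The function $k_\lambda=\nabla_z(f^\lambda-f^{2\lambda})$ satisfies $|k_\lambda|\le C\lambda^{s-1}$ and $|\partial_v^2k_\lambda|\le C/\lambda$. Interpolation in $v$ gives $|\partial_vk_\lambda|\le C\lambda^{s/2-1}$. We sum over $\lambda=2^j\ell$, $j\ge0$, noting that $|\nabla_zf^\lambda_v|\le C/\lambda\to0$.

\step{Step 2: Affine slow paths.}
Let $y(t)$ be affine with $|y'|\le\beta$. Let $F_\tau$ be the time-one map of the periodic equation with right-hand side $f^\ell(\cdot,\cdot,y(\eps\tau),\eps\tau)$. The variational equations and \eqref{moll} give
$$|\partial_\tau F_\tau|\le C\eps,\qquad|\partial_\tau F'_\tau|\le C\eps\ell^{s/2-1}=C\gamma,\qquad|\partial_\tau^2F_\tau|\le C\eps^2\ell^{s-2}=C\gamma^2 .$$
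Let $U$ solve $U_t=f(U/\eps,t/\eps,y(t),t)$, and put $x_k=U(\eps k)/\eps$. Then $|x_{k+1}-F_k(x_k)|\le C\gamma$. By Corollary \ref{stab}, $|\rho(F_\tau)-\ol f(y(\eps\tau),\eps\tau)|\le C\sqrt\gamma$. Theorem \ref{maps}, with the origin moved to an arbitrary integer, now gives for all $t'<t''$
\begin{equation}\label{aff}
\left|U(t'')-U(t')-\int_{t'}^{t''}\ol f(y(t),t)\,dt\right|\le C\left((t''-t')\sqrt\gamma+\eps|\log\eps|\right).
\end{equation}

\step{Step 3: Conclusion.}
Let $\Delta t=\ell|\log\eps|$. By Corollary \ref{stab}, $u^0_t$ is $1/2$-H\"older. We interpolate $u^0$ linearly with step $\Delta t$ and add a constant. This gives a piecewise affine $y$ with $|y'|\le\beta$ and
$$u^0\le y\le u^0+C(\Delta t)^{3/2}.$$
Suppose that $u^\eps(t_1)>y(t_1)$ with $t_1\le T$, and let $t_0$ be the last earlier time at which $u^\eps=y$. By (A3), $u^\eps_t\le f(u^\eps/\eps,t/\eps,y(t),t)$ on $[t_0,t_1]$. We use comparison and \eqref{aff} on each of the at most $2+T/\Delta t$ affine pieces. Since $\ol f(y,t)\le u^0_t$ and $\eps|\log\eps|=\Delta t\sqrt\gamma$, we get
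$$u^\eps(t_1)-u^\eps(t_0)\le u^0(t_1)-u^0(t_0)+C\left(T\sqrt\gamma+\eps|\log\eps|\right).$$
As $\eps|\log\eps|\le(\Delta t)^{3/2}$, it follows that $u^\eps-u^0\le C(T\sqrt\gamma+(\Delta t)^{3/2})$ on $[0,T]$. The lower bound is symmetric. Finally $\sqrt\gamma=\eps^{s/(s+2)}$ and
$$(\Delta t)^{3/2}/\sqrt\gamma=\eps^{(3-s)/(s+2)}|\log\eps|^{3/2}\le C\eps^{1/5}\le CT .$$
This proves \eqref{half}.\fin

\section{Application: error estimate for linear transport equations}\label{sec6}
\textbf{Proof of Theorem \ref{thT}.} The solutions by characteristics of \eqref{transp} and of its homogenized version are
$$V^\eps(t,x)=V_0(X^\eps(t),x_2+t),\qquad V^0(t,x)=V_0(X^0(t),x_2+t),$$
where $X^\eps(0)=X^0(0)=x_1$ and
$$X^\eps_t=f\left(\frac{X^\eps}\eps,\frac{x_2+t}\eps,X^\eps,x_2+t\right),\qquad X^0_t=\ol f(X^0,x_2+t).$$
For fixed $x_2$ and $\eps$, the function $f(v,\tau+x_2/\eps,u,t+x_2)$ satisfies our assumptions with the same constants as $f$. Its effective slope is $\ol f(u,t+x_2)$. So Theorem \ref{main} bounds $|X^\eps-X^0|$ uniformly in $x$, and $|V^\eps-V^0|\le Lip(V_0)|X^\eps-X^0|$.\fin

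\section{Appendix: proof of Examples \ref{ex1}, \ref{ex2} and \ref{ex3}}
We will twice use the following remark. If $f=g(v+t,\tau)$ for $t$ in an interval $I$, then $\ol f=\ol g$ there. Moreover $w=u^\eps/\eps+t$, as a function of $\tau=t/\eps$, solves $w_\tau=g(w,\tau)+\eps$. By \eqref{ergo}, the increment of $u^\eps-u^0$ on $I$ is
\begin{equation}\label{shift}
|I|\left(\ol{g+\eps}-\ol g-\eps\right)+O(\eps).
\end{equation}

\noindent\textbf{Proof of Example \ref{ex1}.} In both cases $g$ is independent of $\tau$, non-negative, and has a zero. So $\ol g=0$ and $\ol{g+\eps}=(\int_0^1dw/(g+\eps))^{-1}$. This equals $\sqrt{\eps(1+\eps)}$ for $g=\sin^2(\pi w)$, and $(2\log(1+1/(2\eps)))^{-1}$ for $g=\dist(w,\Z)$. We conclude by \eqref{shift} with $I=[0,t]$.\fin

\noindent\textbf{Proof of Example \ref{ex2}.} The uniform bounds follow by differentiation. Let $b(x)=\cos x-\sin^2x$. The function $z=\tan(\pi u^\eps/\eps)$ satisfies $\eps z_t=\pi(z^2+\ell^sb(t/\ell))$ and $z(0)=0$. The solution is $z=\ell^{s/2}\sin(t/\ell)$, so $|u^\eps|\le\eps/2$. When $b(t/\ell)>0$, the harmonic mean of $f$ in $v$ is $\ell^{s/2}\sqrt{b(t/\ell)}$. Otherwise $f$ has a zero and $\ol f=0$. Since $b$ is periodic and $b(0)=1$,
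$$u^0(1)=\ell^{s/2}\int_0^1\sqrt{\max(b(t/\ell),0)}\,dt\ge c\,\ell^{s/2}$$
for small $\ell$, and $\ell^{s/2}=(\eps/\pi)^{s/(s+2)}$.\fin

\noindent\textbf{Proof of Example \ref{ex3}.} Fix $b$ with $2/\kappa<b<1-\nu$.

\step{Step 1: An exponentially sensitive slope.}
For a large integer $q$, let $\Lambda=q^b$, $\eps=e^{-\Lambda/4}$ and
$$g(v,\tau)=\frac1{q-\Lambda\sin(2\pi(qv-\tau))\sin(2\pi v)} .$$
We have $0<g\le2/q$, $|\nabla g|\le C\Lambda/q$ and $|\nabla^2g|\le C\Lambda$. Hence $\|g\|_{C^{1,\nu}}\le Cq^{b+\nu-1}$. As $v=\tau/q$ is a solution, $\ol g=1/q$.

Let $v_\tau=g+\eps$ with $v(0)=0$, and view $z=qv-\tau$ as a function of $v$. Since $g+\eps\le1$,
$$\frac{dz}{dv}=q-\frac1{g+\eps}\ge q-\frac1g+\eps=\Lambda\sin(2\pi z)\sin(2\pi v)+\eps .$$
So $z$ can cross the levels $\frac12\Z$ only upwards. For $\frac1{12}\le v\le\frac5{12}$ and $0\le z\le\frac12$, the right-hand side is at least $2\Lambda\min(z,\frac12-z)+\eps$. At this speed, crossing $[0,\frac12]$ takes a time $\Lambda^{-1}\log(1+\Lambda/(2\eps))$, which is less than $\frac13$ for large $q$. Thus $z(\frac12)\ge\frac12$. The differential inequality is invariant under $(v,z)\mapsto(v+\frac12,z+\frac12)$, so by induction $z(k)\ge k$ for all integers $k\ge0$. This means that $\tau\le(q-1)k$ when $v=k$. Therefore
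$$\ol{g+\eps}-\ol g\ge\frac1{q-1}-\frac1q\ge\frac1{q^2}.$$

\step{Step 2: Gluing.}
Let $g_j$ and $\eps_j$ correspond to $q_j=2^j$, for $j\ge j_0$ with $j_0$ large. Take smooth functions $\chi_j$ supported in $(\frac1{j+1},\frac1j)$, equal to $1$ on the middle third $I_j$, and with $\|\chi_j\|_{C^2}\le Cj^4$. As $b+\nu<1$, the series
$$f(v,\tau,u,t)=\sum_{j\ge j_0}\chi_j(t)\,g_j(v+t,\tau)$$
converges in $C^{1,\nu}(\R^4)$, and $f$ satisfies (A1)--(A3). By \eqref{shift} on $I_j$, for large $j$,
$$\|u^{\eps_j}-u^0\|_{L^\infty(0,1)}\ge c\,j^{-2}q_j^{-2}-C\eps_j\ge4^\kappa q_j^{-b\kappa}=|\log\eps_j|^{-\kappa},$$
because $b\kappa>2$.\fin

\begin{thebibliography}{99}
\bibitem{GK} A. Gorodetski and V. Kleptsyn, \emph{Log H\"older continuity of the rotation number}, arXiv:2410.15462.
\bibitem{Gr} J. Graczyk, \emph{Harmonic scaling for smooth families of diffeomorphisms of the circle}, Nonlinearity, 4 (1991).
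\bibitem{He} M. R. Herman, \emph{Sur la conjugaison diff\'erentiable des diff\'eomorphismes du cercle \`a des rotations}, Publ. Math. IH\'ES, 49 (1979).
\bibitem{IM} H. Ibrahim and R. Monneau, \emph{On the rate of convergence in periodic homogenization of scalar first-order ordinary differential equations}, arXiv:0903.1437.
\bibitem{La} X. Lang, \emph{The rotation number for a generic $C^1$ family of circle diffeomorphisms is not H\"older}, arXiv:2607.03655.
\bibitem{Ni} P. Ni, \emph{Quantitative homogenization of first-order ODEs}, arXiv:2508.17628.
\bibitem{Pi} L. C. Piccinini, \emph{Homogeneization problems for ordinary differential equations}, Rend. Circ. Mat. Palermo, 27 (1978).
\bibitem{PS} L. Polterovich and M. Sodin, \emph{A growth gap for diffeomorphisms of the interval}, arXiv:math/0203066.
\bibitem{Wa} N. Watanabe, \emph{Growth sequences for circle diffeomorphisms}, arXiv:math/0602447.
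\bibitem{Yo} J.-C. Yoccoz, \emph{Conjugaison diff\'erentiable des diff\'eomorphismes du cercle dont le nombre de rotation v\'erifie une condition diophantienne}, Ann. Sci. \'Ecole Norm. Sup., 17 (1984).
\end{thebibliography}
\end{document}
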